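\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Square-Root Bounds for Polynomial Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nilpotent associative algebra of dimension $n$, over any field, obeys the standard and Capelli identities of every order $k>4\sqrt{3n}+4$. This determines up to a constant factor the least degree of an identity common to all such algebras, a question of Mal'tsev for which the known upper bound was linear in $n$. The main step is to find, for each $m$, an ideal $I$ of codimension $O(n/m)$ with $I^{m+1}=0$. We also prove that every associative algebra of dimension $n$ obeys a standard identity of degree $O(n^{2/3})$. Triangular matrices and truncated polynomials show that the first two results have the best possible order.
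\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

An associative algebra of dimension $n$ obeys the standard identity
\[ s_k(x_1,\dots,x_k)=\sum_{\pi\in S_k}\sgn(\pi)\,x_{\pi(1)}\cdots x_{\pi(k)}=0\]
for $k=n+1$, simply because $s_k$ is alternating. This argument makes no use of associativity and can be far from the truth. By the theorem of Amitsur and Levitzki \cite{AmiLev}, a full matrix algebra of dimension $n$ already obeys $s_k=0$ for $k=2\sqrt n$. Problem~1.23 of the Dniester Notebook \cite{Dni}, due to L.A.~Bokut, asks for the identities which hold in all $n$-dimensional associative algebras. In connection with it, Yu.N.~Mal'tsev asked for the least degree $\nu(n)$ of an identity holding in all $n$-dimensional \emph{nilpotent} algebras. In 1991, E.P.~Petrov \cite{Pet:fin} conjectured that these algebras obey the standard identity of degree
\[ k_0(n)=\left\lfloor \frac{1+\sqrt{1+8n}}{2}\right\rfloor .\]
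Strictly triangular matrices show that $\nu(n)\ge k_0(n)$.

Progress since then has concerned small dimensions and special classes. We follow the accounts in \cite{Pet:33,Pet:23} for the early history. Pikhtilkov solved Bokut's problem for unital algebras with $n<18$ and Mal'tsev for nilpotent algebras with $n\le 6$. Guseva proved that an $n$-dimensional nilpotent algebra obeys the standard identity of degree $\lfloor n/3\rfloor+2$. Petrov obtained standard identities when some quotient $A^j/A^{j+1}$ has dimension two \cite{Pet:2,Pet:N}, and further cases of the conjecture in \cite{Pet:33,Pet:23}. We know of no earlier bound for $\nu(n)$ which is sublinear in $n$.

We settle the order of growth in Mal'tsev's question. Theorem~\ref{thmnil} and the triangular example give
\[ \sqrt{2n}-\tfrac12<\nu(n)\le 4\sqrt{3n}+5\]
over every field, with the upper bound realised by a standard identity. We do not obtain the exact value conjectured by Petrov, from which our upper bound differs asymptotically by a factor $2\sqrt6<5$.

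Behind this is a structure theorem which does not mention identities. Theorem~\ref{thmideal} says that an $n$-dimensional nilpotent algebra $A$ has, for each integer $m\ge3$, an ideal $I$ with
\[ I^{m+1}=0,\qquad \dim A/I\le \frac{12mn}{(m-2)^2}.\]
Powers of $A$ will not do here, since the number of generators and the index of nilpotency can both be of order $n$. Instead we choose a real-valued filtration of $A$ which minimises a certain energy, in the spirit of Kempf's optimal filtrations \cite{Kem} and of Derksen's stable rank of a tensor \cite{Der}. If this filtration were too long, some stretch of the associated graded algebra would have small dimension. Such a stretch forces many products to vanish, and this allows the energy to be lowered. The vanishing comes from a classical fact about spaces of linear maps of bounded rank \cite{Fla}, a version of which was applied to functionals on associative algebras by Dergachev \cite{Derg}.

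Section~\ref{secpre} fixes notation. Section~\ref{secgr} treats graded algebras, starting with a special case in which the mechanism is easy to see, and Section~\ref{secgen} constructs the filtration and proves the main results. In Section~\ref{secall} we remove the nilpotency assumption. We find that the least order of a Capelli identity is within $O(\sqrt n)$ of the exponent of the algebra, and that all algebras of dimension $n$ obey a standard identity of degree $(4n)^{2/3}+O(\sqrt n)$. Section~\ref{secex} gives the examples needed for the lower bounds, and Section~\ref{seccon} describes what remains open.

\section{Preliminaries}\label{secpre}

Throughout, $\F$ is a field. Algebras are associative and finite-dimensional over $\F$, and need not have a unit. We write $A^1=\F1\oplus A$ for $A$ with a unit adjoined. Ideals are two-sided, and a product of subspaces means the span of the products of their elements.

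We say that $A$ obeys the \emph{Capelli identity of order $k$} if
\[ \sum_{\pi\in S_k}\sgn(\pi)\,a_0x_{\pi(1)}a_1x_{\pi(2)}\cdots x_{\pi(k)}a_k=0\]
for all $x_i\in A$ and $a_i\in A^1$. Taking all $a_i=1$ gives $s_k=0$. Both expressions are multilinear and alternating in the $x_i$, so it is enough to test them on distinct members of a basis of $A$. For the same reason, their vanishing is unaffected by extension of the field.

\begin{definition}\label{defval}
Let $J$ be a nonzero nilpotent ideal of $A$. A \emph{valuation} on $J$ is a function $v\colon J\to(0,\infty]$, infinite exactly at $0$ and unchanged by nonzero scalars, such that
\[ v(x+y)\ge\min(v(x),v(y)),\qquad v(xy)\ge v(x)+v(y),\qquad v(ax),\,v(xa)\ge v(x)\]
for all $x,y\in J$ and $a\in A$.
\end{definition}

One example is $v(x)=\sup\{j: x\in J^j\}$. For any valuation, the sets $J_{\ge t}=\{x:v(x)\ge t\}$ and $J_{>t}=\{x:v(x)>t\}$ form a chain of ideals of $A$. We put
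\[ G=\bigoplus_{t>0}G_t,\qquad G_t=J_{\ge t}/J_{>t},\]
and write $\bar x\in G_{v(x)}$ for the class of a nonzero $x\in J$. The \emph{weights} $w_1,\dots,w_n$ of $v$, where $n=\dim J$, are the numbers $t$ listed with multiplicity $\dim G_t$. The largest weight is the \emph{height} $h(v)$. If $e_1,\dots,e_n\in J$ lift a homogeneous basis of $G$, with $v(e_i)=w_i$, then
\begin{equation}\label{adapted} v\Big(\sum_i c_ie_i\Big)=\min\{w_i: c_i\ne0\}.\end{equation}

The algebra $G$ is an instance of what we call a \emph{graded algebra over $A$}. This means an algebra graded by the positive real numbers in which each $G_t$ is an $A$-bimodule and
\[ (ag)g'=a(gg'),\qquad (ga)g'=g(ag'),\qquad (gg')a=g(g'a)\]
for $a\in A$ and $g,g'\in G$. For an interval $U$ we write $G_U=\bigoplus_{t\in U}G_t$.

Two classical results will be needed, in Section~\ref{secall} only. The Amitsur--Levitzki theorem \cite{AmiLev} says that $s_k$ vanishes on $M_d(\F)$ for all $k\ge 2d$. Wedderburn's principal theorem says that over an algebraically closed field one has $A=S\oplus J$, where $J$ is the radical, which is nilpotent, and $S$ is a subalgebra which is a direct sum of full matrix algebras.

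\section{Annihilating pairs in a graded algebra}\label{secgr}

Our aim in this section is to turn an upper bound on the dimension of a few graded components into the vanishing of a large family of products.

\subsection{Algebras generated in degree one}

The following lemma is where associativity enters. The first half of its proof is the usual maximal rank argument, cf.\ \cite{Fla,Derg}.

\begin{lemma}\label{lemrank}
Let $P,B$ be subspaces of an algebra over an infinite field. There are subspaces $K,K'\subseteq P$ such that
\[ KBK'=0,\qquad \dim P/K\le\dim PB,\qquad \dim P/K'\le \dim BP.\]
\end{lemma}
\begin{proof}
Choose $b\in B$ with $\dim Pb$ as large as possible, and set
\[ K=\{y\in P: yb=0\},\qquad K'=\{y\in P: by=0\}.\]
These have codimensions $\dim Pb$ and $\dim bP$ in $P$, which gives the two inequalities.

We claim that $KB\subseteq Pb$. Suppose instead that $yb'\notin Pb$ for some $y\in K$ and $b'\in B$. Take $x_1,\dots,x_r\in P$ such that the $x_ib$ form a basis of $Pb$. The vectors
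\[ x_1(b+\tau b'),\ \dots,\ x_r(b+\tau b'),\ yb'\]
are linearly independent for $\tau=0$, hence for all but finitely many $\tau$, hence for some $\tau\ne0$. Since $yb'=\tau^{-1}y(b+\tau b')$, they all lie in $P(b+\tau b')$. This contradicts the choice of $b$. The claim now gives $KBK'\subseteq PbK'=0$.
\end{proof}

Here is the simplest application. It is not needed later, but it shows where a square root comes from.

\begin{proposition}\label{proptop}
Suppose that $A^{k+1}=0$ and that $s_k$ does not vanish on $A$. Then $\dim A^j/A^{j+1}\ge (k-j)/2$ for $2\le j<k$.
\end{proposition}
\begin{proof}
We may assume that $\F$ is infinite. Let $G=\bigoplus_iA^i/A^{i+1}$, where for this proof the first power means $A$ itself. The value of $s_k$ depends only on the arguments modulo $A^2$, so $s_k$ does not vanish on $G_1$. Apply Lemma~\ref{lemrank} with $P=G_1$ and $B=G_{j-1}$, and choose a basis of $G_1$ containing bases of both $K$ and $K'$. Some product $y_1\cdots y_k$ of distinct basis elements is nonzero. As $KBK'=0$, for each $i\le k-j$ we have $y_i\notin K$ or $y_{i+j}\notin K'$. Each of these alternatives holds for at most $\dim G_j$ values of $i$.
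\end{proof}

Summing over $j$ gives a lower bound for $\dim A$ which is quadratic in $k$. Without the hypothesis $A^{k+1}=0$ the argument breaks down, because $s_k$ can vanish on $G$ without vanishing on $A$. We will deal with this by changing the filtration, which leads us to allow real degrees.

\subsection{Real degrees}

Let $G$ be a graded algebra over $A$, with $\F$ arbitrary, and put $P=G_{(0,1]}$. By a \emph{pair} we mean two graded $A$-sub-bimodules $K,K'\subseteq P$. Its codimension is
\[ \codim(K,K')=\dim P/K+\dim P/K'.\]

\begin{lemma}\label{lempair}
If $B\subseteq G$ is a graded $A$-sub-bimodule, then there is a pair with $KBK'=0$ and $\codim(K,K')\le\dim PB+\dim BP$.
\end{lemma}
\begin{proof}
(1) Suppose that $\F$ is infinite and start with the subspaces of Lemma~\ref{lemrank}. Replace each of them by the span of the lowest degree components of its nonzero elements. This does not change its dimension. If $b\in B$ is homogeneous and $y_0,y_0'$ are the lowest components of $y\in K$ and $y'\in K'$, then $y_0by_0'$ is a homogeneous component of $yby'=0$. Hence the new graded subspaces still obey $KBK'=0$. Now enlarge them to $A^1KA^1$ and $A^1K'A^1$. The product remains zero because $A^1BA^1=B$.

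(2) Suppose that $\F$ is finite and extend scalars to $\bar\F$. Call a pair over $\bar\F$ minimal if it has least codimension subject to $KBK'=0$. By (1), this codimension obeys the stated bound. If $(K_1,K_1')$ and $(K_2,K_2')$ are minimal, then
\[ (K_1+K_2,\ K_1'\cap K_2'),\qquad (K_1\cap K_2,\ K_1'+K_2')\]
obey the same vanishing condition and have the same sum of codimensions, so they too are minimal. It follows that there is only one minimal pair with $\dim K$ as large as possible. This pair is stable under the Galois group of $\bar\F/\F$ and is therefore defined over $\F$.
\end{proof}

A \emph{word} is a nonempty sequence $y_1,\dots,y_r$ of homogeneous elements of $P$ with $y_1\cdots y_r\ne0$. Its degree is $\sum_i\deg y_i$, and its \emph{loss} with respect to a pair $(K,K')$ is
\[ \sum_{i:\,y_i\notin K}\deg y_i+\sum_{i:\,y_i\notin K'}\deg y_i .\]

\begin{lemma}\label{lemloss}
For each real $u\ge2$ there is a pair of codimension at most $2\dim G_{(u-2,u+1)}$ with respect to which every word of degree $h\ge u$ has loss at least $h-u$.
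\end{lemma}
\begin{proof}
Apply Lemma~\ref{lempair} to $B=G_{(u-2,u)}$. Both $PB$ and $BP$ lie in $G_{(u-2,u+1)}$, which gives the bound on the codimension.

Given a word $y_1,\dots,y_r$ of degree $h$, put $t_0=0$ and $t_i=\deg y_1+\dots+\deg y_i$. The intervals $[t_{i-1},t_i)$ partition $[0,h)$ and have length at most $1$. For $\xi\in[0,h-u)$, let $i,j$ be the indices with
\[ \xi\in[t_{i-1},t_i),\qquad \xi+u\in[t_{j-1},t_j).\]
Then $\xi<t_i\le \xi+1$ and $\xi+u-1<t_{j-1}\le \xi+u$, so that
\[ 0\le u-2<t_{j-1}-t_i<u.\]
Thus $j\ge i+2$ and $y_{i+1}\cdots y_{j-1}\in B$. Since $y_i\cdots y_j\ne0$, we must have $y_i\notin K$ or $y_j\notin K'$. The set of $\xi$ for which the first alternative holds has measure at most the first sum in the loss. The set for which the second holds has measure at most the second sum. These two sets cover $[0,h-u)$.
\end{proof}

\section{General nilpotent algebras}\label{secgen}

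Let $J$ be a nilpotent ideal of dimension $n\ge1$ in an algebra $A$. The main case is $J=A$, but the extra generality is needed in Section~\ref{secall}. We fix a real parameter $\beta>0$ and define the \emph{energy} of a valuation with weights $w_1,\dots,w_n$ by
\[ E(v)=h(v)+\beta\sum_{i:\,w_i<1}\log\frac1{w_i}.\]
The first term favours a short filtration, while the second penalises small weights.

\subsection{Optimal valuations}

We call a valuation \emph{optimal} if it minimises $E$ and, among the valuations which do so, minimises $w_1+\dots+w_n$.

\begin{lemma}\label{lemexist}
An optimal valuation exists.
\end{lemma}
\begin{proof}
Given a basis $e_1,\dots,e_n$ of $J$ and $w\in(0,\infty)^n$, formula (\ref{adapted}) defines a valuation if and only if $w_l\ge w_i+w_j$ whenever $e_l$ occurs in $e_ie_j$, and $w_l\ge w_i$ whenever $e_l$ occurs in $ae_i$ or $e_ia$ for some $a\in A$. Every valuation arises in this way. There are only finitely many systems of inequalities of this form, so the set $W$ of weight vectors of valuations is a finite union of closed subsets of $(0,\infty)^n$. It is nonempty. The energy is a continuous function of $w$, and $E\le c$ implies $e^{-c/\beta}\le w_i\le c$ for all $i$. Hence $E$ attains its minimum on $W$, on a compact set, and $\sum_iw_i$ attains a minimum on that set.
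\end{proof}

To use optimality we need a supply of nearby valuations. Let $v$ be a valuation with graded algebra $G$. A \emph{defect} is a function $\psi\ge0$ on the homogeneous elements of $G$ which takes finitely many values, vanishes at $0$, is unchanged by nonzero scalars, and obeys
\[ \psi(g+g')\le\max(\psi(g),\psi(g')),\qquad \psi(gg')\le\psi(g)+\psi(g'),\qquad \psi(ag),\,\psi(ga)\le\psi(g).\]
Here $a\in A$, and in the first inequality $g,g'$ have the same degree. For each $t$, the sets $\{g\in G_t:\psi(g)\le s\}$ with $s\ge0$ form a chain of subspaces. We choose a homogeneous basis $\bar e_1,\dots,\bar e_n$ of $G$ containing a basis of each of them, and write $w_i=\deg\bar e_i$ and $\psi_i=\psi(\bar e_i)$.

\begin{lemma}\label{lempert}
If $\psi$ is a defect and $\eps>0$ is sufficiently small, then $v_\eps(x)=v(x)-\eps\psi(\bar x)$ for $x\ne0$ defines a valuation with weights $w_i-\eps\psi_i$.
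\end{lemma}
\begin{proof}
Take $\eps\max\psi$ smaller than all the nonzero numbers among the $w_i$, $|w_i-w_j|$ and $|w_l-w_i-w_j|$. Then $v_\eps>0$, and any instance of an inequality in Definition~\ref{defval} which is strict for $v$ also holds for $v_\eps$. Instances in which one of the elements is zero are trivial, so it remains to look at equalities between finite values.

If $v(xy)=v(x)+v(y)$ then $\overline{xy}=\bar x\bar y$, and we use the second property of $\psi$. If $v(ax)=v(x)$ then $\overline{ax}=a\bar x$, and we use the third, and likewise for $xa$. If $v(x+y)=v(x)\le v(y)$ then $\overline{x+y}$ is $\bar x$ when $v(x)<v(y)$ and is $\bar x+\bar y$ otherwise, and we use the first. Finally, by the choice of the $\bar e_i$ and of $\eps$, lifts $e_i$ of the $\bar e_i$ obey (\ref{adapted}) for $v_\eps$ with the stated weights.
\end{proof}

\begin{proposition}\label{propopt}
Let $v$ be optimal, with height $h$ and graded algebra $G$. Then:
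\begin{enumerate}
\item $\dim J/J_{\ge1}\le h/\beta$;
\item $G$ is generated as an algebra by $P=G_{(0,1]}$;
\item for every pair $(K,K')$ there is a word of degree $h$ with loss at most $\beta\codim(K,K')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $N=\dim J/J_{\ge1}$, which is the number of weights less than $1$. For $\lambda>1$ close to $1$, the valuation $\lambda v$ has energy
\[ E(v)+(\lambda-1)h-\beta N\log\lambda.\]
This is at least $E(v)$, and letting $\lambda\to1$ gives $h\ge\beta N$.

(2) Suppose that $G_t\not\subseteq G^2$ for some $t>1$. Let $\psi=1$ on $G_t\setminus G^2$ and $\psi=0$ on all other homogeneous elements. This is a defect, as $G^2$ is a graded sub-bimodule containing all products. For small $\eps$, passing to $v_\eps$ lowers some weights from $t$ to $t-\eps>1$ and fixes the others. The energy does not increase and the sum of the weights decreases, contrary to optimality. Hence $G_t\subseteq G^2$ for all $t>1$, and the assertion follows by induction over the finitely many degrees.

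(3) By (2), a nonzero $g\in G_t$ is a sum of products of words of degree $t$. Let $\psi(g)$ be the least $s$ such that all of these words can be chosen with loss at most $s$, and put $\psi(0)=0$. Words have bounded length, so only finitely many losses occur. The loss is additive under concatenation. It does not increase when the first or last term of a word is multiplied by an element of $A$, because $K,K'$ are sub-bimodules. Discarding any products which become zero, we see that $\psi$ is a defect.

Fix $t\le1$. A nonzero element of $G_t$ is itself a word of length one. Hence $\psi$ vanishes on $K_t\cap K'_t$, is at most $t$ on $K_t+K'_t$, and is at most $2t$ on $G_t$. Among the indices $i$ with $w_i=t$, at most $\dim G_t/(K_t\cap K_t')$ therefore have $\psi_i>0$, and at most $\dim G_t/(K_t+K_t')$ have $\psi_i>t$. This gives
\[ \sum_{i:\,w_i=t}\frac{\psi_i}{t}\le \dim \frac{G_t}{K_t\cap K_t'}+\dim \frac{G_t}{K_t+K_t'}=\dim\frac{G_t}{K_t}+\dim\frac{G_t}{K_t'}.\]
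On the other hand, Lemma~\ref{lempert} gives
\[ E(v_\eps)=E(v)+\eps\Big(\beta\sum_{i:\,w_i\le1}\frac{\psi_i}{w_i}-\min_{i:\,w_i=h}\psi_i\Big)+O(\eps^2).\]
The coefficient of $\eps$ cannot be negative. Summing the previous inequality over $t\le1$, we find a basis element $\bar e_i\in G_h$ with $\psi_i\le\beta\codim(K,K')$. By the definition of $\psi$, there is a word as required.
\end{proof}

\subsection{Large ideals of small index}

Lemma~\ref{lemloss} bounds the loss from below and Proposition~\ref{propopt} bounds it from above. Comparing the two gives our structure theorem.

\begin{theorem}\label{thmideal}
Let $J$ be a nilpotent ideal of dimension $n\ge1$ in an algebra $A$ over any field, and let $m>2$ be real. There is an ideal $I$ of $A$, contained in $J$, such that
\[ I^j=0\ \text{ for all integers } j>m,\qquad \dim J/I\le\frac{12mn}{(m-2)^2}.\]
\end{theorem}
\begin{proof}
Put $\beta=(m-2)^2/(12n)$ and let $v$ be an optimal valuation, of height $h$. We claim that $h\le m$, and may assume for this that $h>2$. For $2\le u\le h$, apply Proposition~\ref{propopt}(3) to the pair provided by Lemma~\ref{lemloss}. We obtain
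\[ h-u\le 2\beta\dim G_{(u-2,u+1)}.\]
A given weight $w_i$ lies in $(u-2,u+1)$ only for $u$ in an interval of length $3$. Integration over $2\le u\le h$ therefore gives
\[ \frac{(h-2)^2}{2}\le 6\beta n=\frac{(m-2)^2}{2},\]
as claimed. Now let $I=J_{\ge1}$. Then $I^j\subseteq J_{\ge j}=0$ for $j>m$, while $\dim J/I\le m/\beta$ by Proposition~\ref{propopt}(1).
\end{proof}

From now on we write
\[ \kappa(n)=4\sqrt{3n}+4.\]

\begin{corollary}\label{corbasis}
A nilpotent ideal $J$ of dimension $n$ in an algebra $A$ has a basis with the following property. Any product of elements of $A$ which has more than $\kappa(n)$ distinct members of this basis among its factors is zero.
\end{corollary}
\begin{proof}
We may assume $n\ge1$. Take $m=2+\sqrt{12n}=\kappa(n)/2$ in Theorem~\ref{thmideal}, so that $\dim J/I\le m$. Extend a basis of $I$ to one of $J$. Of any collection of more than $2m$ distinct basis elements, more than $m$ lie in $I$. As $I$ is an ideal of $A$, a product containing them lies in $I^j$ for some $j>m$.
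\end{proof}

\begin{theorem}\label{thmnil}
A nilpotent algebra of dimension $n$ over any field obeys the Capelli identity of order $k$, and hence the standard identity $s_k=0$, for every $k>4\sqrt{3n}+4$. In particular $\nu(n)\le4\sqrt{3n}+5$.
\end{theorem}
\begin{proof}
Use the basis of Corollary~\ref{corbasis} with $J=A$. When $x_1,\dots,x_k$ are distinct members of it, every term of the Capelli sum is zero.
\end{proof}

\section{Identities for an arbitrary algebra}\label{secall}

Now let $A$ be any algebra of dimension $n$. For questions about standard and Capelli identities we may take $\F$ to be algebraically closed, and we do so. Write
\[ A=A_1\oplus\dots\oplus A_l\oplus J,\qquad A_i\cong M_{d_i}(\F),\]
where $J$ is the radical and $A_iA_j=0$ for $i\ne j$. We use the basis of $A$ consisting of the matrix units $e^{(i)}_{pq}$ of the $A_i$ and the basis of $J$ from Corollary~\ref{corbasis}, and we put $f_i=e^{(i)}_{11}$.

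A \emph{path} is a sequence $i_1,\dots,i_r$, with repetitions allowed, such that $A_{i_1}JA_{i_2}J\cdots JA_{i_r}\ne0$. Since $A_i=A_if_iA_i$, there are then $a_1,\dots,a_{r-1}\in J$ with
\begin{equation}\label{path} f_{i_1}a_1f_{i_2}a_2\cdots a_{r-1}f_{i_r}\ne0.\end{equation}
Let $e(A)$ be the largest value of $d_{i_1}^2+\dots+d_{i_r}^2$ over paths without repetitions, with $e(A)=0$ when $A=J$. In characteristic zero this is the PI-exponent of $A$, by Giambruno and Zaicev \cite{GiaZai}, although we will not need that fact.

\begin{lemma}\label{lempath}
For a path $i_1,\dots,i_r$, let $V=d_{i_1}+\dots+d_{i_r}$, and let $D$ be the sum of the $d_i$ over the distinct indices which occur. Then $DV\le2n$.
\end{lemma}
\begin{proof}
For $p\le q$, let $z_{pq}=f_{i_p}a_p\cdots a_{q-1}f_{i_q}$ be the corresponding part of (\ref{path}). It is a nonzero element of $f_{i_p}Af_{i_q}$. If $q'>q$ then $z_{pq'}\in z_{pq}J$, whereas $z_{pq}\notin z_{pq}J$ because $J$ is nilpotent. Hence the $z_{pq}$ with $p$ fixed are linearly independent. By symmetry, so are those with $q$ fixed.

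Put $c_{ij}=\dim f_iAf_j$, and let $m_j$ be the number of occurrences of $j$ in the path. Given indices $i,j$ which occur, fix one position $p$ with $i_p=i$. By what we have shown, $j$ occurs at most $c_{ij}$ times from position $p$ onwards and at most $c_{ji}$ times before it. Thus $c_{ij}+c_{ji}\ge m_j$. The subspaces $A_iAA_j$ are independent and have dimensions $d_id_jc_{ij}$. Summing over the indices which occur, we find
\[ 2n\ge\sum_{i,j}d_id_j(c_{ij}+c_{ji})\ge\sum_{i,j}d_id_jm_j=DV.\qedhere\]
\end{proof}

\begin{theorem}\label{thmcap}
The algebra $A$ obeys the Capelli identity of order $k$ for all $k>e(A)+\kappa(\dim J)$, and for no $k$ with $1\le k\le e(A)$. Moreover, if all $d_i\le d$ then $e(A)\le d\sqrt{2n}$.
\end{theorem}
\begin{proof}
(1) Suppose that a term of the Capelli sum is nonzero on $k$ distinct basis elements. At most $\kappa(\dim J)$ of them lie in $J$, by Corollary~\ref{corbasis}. From each $A_i$ containing some of the others, pick one. Since $A_iA^1A_j=A_iJA_j$ for $i\ne j$, the chosen indices, in their order of appearance, form a path without repetitions. Hence at most $e(A)$ of the $k$ elements are matrix units.

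(2) The second assertion is the usual matrix unit argument. Take (\ref{path}) for a path without repetitions which realises $e(A)$, and write each $f_i$ in it as
\[ f_i=\prod_{p,q}\big(e^{(i)}_{1p}\,e^{(i)}_{pq}\,e^{(i)}_{q1}\big).\]
Alternate over any $k$ of the $e(A)$ middle factors. Only the identity permutation contributes, since $e^{(i)}_{1p}xe^{(i)}_{q1}=0$ for every matrix unit $x\ne e^{(i)}_{pq}$.

(3) A path without repetitions has $V=D$. By Lemma~\ref{lempath}, the sum of the $d_i^2$ along it is at most $dD\le d\sqrt{2n}$.
\end{proof}

The square-root bound thus extends to any class of algebras in which the $d_i$ are bounded. Large matrix blocks obstruct Capelli identities, but not standard ones.

\begin{theorem}\label{thmall}
An algebra of dimension $n$ over any field obeys $s_k=0$ for every
\[ k>(4n)^{2/3}+4\sqrt{3n}+4.\]
\end{theorem}
\begin{proof}
Suppose that $s_k$ is nonzero on $k$ distinct basis elements, of which $r$ lie in $J$. Then $r\le\kappa(n)$ by Corollary~\ref{corbasis}, and we may assume that $r<k$. Group the terms of $s_k$ according to the order $b_1,\dots,b_r$ in which the elements of $J$ appear, and the sets $X_0,\dots,X_r$ of matrix units which appear before, between and after them. Each group has sum
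\[ \pm\, s(X_0)\,b_1\,s(X_1)\,b_2\cdots b_r\,s(X_r),\]
where $s(X)$ is the standard polynomial evaluated on the elements of $X$ in some order, and $s(\emptyset)=1$.

At least one of these sums is nonzero. In it, each nonempty $X_p$ lies in a single $A_i$, and $|X_p|<2d_i$ by the Amitsur--Levitzki theorem. The resulting indices form a path. With $D,V$ as in Lemma~\ref{lempath}, we therefore have $k-r\le2V$. We also have $k-r\le D^2$, because the matrix units are distinct. Hence
\[ (k-r)^3\le D^2(2V)^2\le16n^2,\]
and $k\le(4n)^{2/3}+\kappa(n)$.
\end{proof}

\section{Examples and lower bounds}\label{secex}

\subsection{Triangular matrices}

The following is the well-known staircase argument, included for completeness.

\begin{proposition}\label{proplow}
We have $\nu(n)\ge k_0(n)>\sqrt{2n}-\frac12$. A nonzero identity holding in all algebras of dimension $n$ has degree at least $2k_0(n)-2$.
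\end{proposition}
\begin{proof}
By linearisation, it is enough to consider multilinear identities. Suppose that an algebra contains $r$ elements whose product is nonzero in one order, and that each initial segment of this sequence has product zero in every other order. Substituting an initial segment isolates any chosen coefficient of a multilinear polynomial of degree at most $r$. So there is no nonzero identity of such a degree.

The number $d=k_0(n)$ is the largest integer with $d(d-1)/2\le n$. The strictly upper triangular $d\times d$ matrices form a nilpotent algebra of dimension $d(d-1)/2$, in which $e_{12},e_{23},\dots,e_{d-1,d}$ is such a sequence, of length $d-1$. The upper triangular matrices of size $d-1$ have the same dimension and contain the sequence $e_{11},e_{12},e_{22},\dots,e_{d-1,d-1}$, of length $2d-3$. In both cases we reach dimension $n$ by adding a direct summand with zero product.
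\end{proof}

Together with Theorem~\ref{thmnil}, this shows that $\nu(n)$ has order exactly $\sqrt n$.

\subsection{Truncated polynomials}\label{sectrunc}

Let $A=t\F[t]/(t^{n+1})$. Its only ideal of codimension $c$ is the one generated by $t^{c+1}$, and the $(m+1)$-th power of this ideal vanishes precisely when $(c+1)(m+1)>n$. The least possible codimension is therefore $\lfloor n/(m+1)\rfloor$. Hence Theorem~\ref{thmideal} is optimal up to an absolute constant for all integers $3\le m<n$.

\subsection{Matrices over truncated polynomials}\label{secmat}

Let $A=M_d(\F[t]/(t^d))$, so that $n=d^3$. There is one matrix block, and it can be repeated $d$ times in a path. This gives $D=d$ and $V=d^2$, so both estimates for $k-r$ in the proof of Theorem~\ref{thmall} have order $n^{2/3}$. Yet $A$ obeys $s_{2d}=0$, since its coefficient ring is commutative. Our proof does not see this, as it takes no account of cancellation between different groups of terms.

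\section{Concluding remarks}\label{seccon}

We have shown that the least degree of an identity of all $n$-dimensional nilpotent algebras has order $\sqrt n$, and likewise for all algebras whose matrix blocks have bounded size. There is also a consequence for the rest of Bokut's problem. By a theorem of Regev \cite{Reg}, an algebra in characteristic zero obeys the Capelli identity of order $k$ if and only if its cocharacters involve only partitions with fewer than $k$ parts. In describing the identities of $n$-dimensional nilpotent algebras, one therefore need only consider partitions with at most $4\sqrt{3n}+4$ parts.

Two questions are left open. The first is the exact equality $\nu(n)=k_0(n)$. We have not optimised the constants, but the example in Section~\ref{sectrunc} has $c+m>2\sqrt n-2$. So adding the codimension and the index of a single ideal cannot reach the conjectured $\sqrt{2n}$, and one would have to use a whole chain of ideals or cancellation within $s_k$. The second is whether the exponent $2/3$ in Theorem~\ref{thmall} can be lowered to $1/2$. This would say that, up to a constant factor, the Amitsur--Levitzki bound holds for every finite-dimensional algebra. The example in Section~\ref{secmat} suggests looking for commutation relations in those parts of the radical where the graded components are small.

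\begin{thebibliography}{99}

\bibitem{AmiLev} S.A. Amitsur and J. Levitzki, Minimal identities for algebras, Proc. Amer. Math. Soc. 1 (1950) 449--463

\bibitem{Derg} V. Dergachev, On a new approach to classification of associative algebras, arXiv:math/0203013

\bibitem{Der} H. Derksen, The $G$-stable rank for tensors and the cap set problem, Algebra Number Theory 16 (2022) 1071--1097

\bibitem{Dni} V.T. Filippov, V.K. Kharchenko and I.P. Shestakov (eds.), {\em Dniester Notebook: Unsolved Problems in the Theory of Rings and Modules}, 4th ed., Novosibirsk 1993

\bibitem{Fla} H. Flanders, On spaces of linear transformations with bounded rank, J. London Math. Soc. 37 (1962) 10--16

\bibitem{GiaZai} A. Giambruno and M. Zaicev, On codimension growth of finitely generated associative algebras, Adv. Math. 140 (1998) 145--155

\bibitem{Kem} G.R. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978) 299--316

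\bibitem{Pet:fin} E.P. Petrov, Identities of finite-dimensional nilpotent algebras, Algebra i Logika 30 (1991) 540--556

\bibitem{Pet:2} E.P. Petrov, Defining relations and identities of finite-dimensional nilpotent algebra $R$ with condition $\dim R^2/R^3=2$, Sib. \`Elektron. Mat. Izv. 13 (2016) 1052--1066

\bibitem{Pet:N} E.P. Petrov, On the standard identity in a finitely generated nilpotent algebra $R$ over an arbitrary field with condition $\dim R^N/R^{N+1}=2$, Sib. \`Elektron. Mat. Izv. 16 (2019) 1981--2002

\bibitem{Pet:33} E.P. Petrov, On the standard identity in $n$-dimensional nilpotent algebras with condition $\dim R^2/R^3=\dim R^3/R^4=3$ (in Russian), \url{https://journal.asu.ru/psgmm/article/download/16418/13986}

\bibitem{Pet:23} E.P. Petrov, On the standard identity in 2-algebras and in 3-algebras (in Russian), \url{https://journal.asu.ru/psgmm/article/download/18602/16005}

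\bibitem{Reg} A. Regev, Algebras satisfying a Capelli identity, Israel J. Math. 33 (1979) 149--154

\end{thebibliography}
\end{document}
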